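\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{notation}[thm]{Notation}

\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\nrd}{Nrd}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\id}{id}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ha}{h_{\mathrm{alt}}}
\newcommand{\hr}{h_{\mathrm{red}}}

\title[Decomposability and conjugacy of involutions]
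{On decomposability and conjugacy of involutions in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In characteristic two, an algebra with involution of degree $2^n$ is shown to be totally decomposable if and only if its symmetric elements contain a $2^n$-dimensional Frobenius subalgebra of square-central elements. For a symplectic involution, such a subalgebra of dimension $2^{n-1}$ within the alternating elements is enough. Both bounds are optimal. Complete invariants are also given for arbitrary orthogonal involutions. They show that direct or metabolic orthogonal involutions which become conjugate over a separable extension are conjugate, and that a metabolic orthogonal involution which is generically adjoint to a Pfister form is totally decomposable.
\\

\noindent
\emph{Mathematics Subject Classification:} 16W10, 16K20, 11E39, 11E04.
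\end{abstract}

\section{Introduction}

A central simple algebra of degree $4$ with symplectic involution is always a tensor product of two invariant quaternion subalgebras (see \cite[\S16]{knus}). In higher degree, an algebra with involution need not be {\it totally decomposable}, i.e., a tensor product of invariant quaternion subalgebras. For symplectic involutions of degree $8$ the obstruction is an invariant of degree three, see \cite{gpt} and \cite{bgt3}. In characteristic $2$ it was recently used in \cite{qt26} to construct indecomposable algebras.

A criterion valid in every degree $2^n$ was found in characteristic $2$ by Mahmoudi and Nokhodkar \cite[(4.5)]{mn}. An involution $\sigma$ of the first kind on $A$ is totally decomposable if and only if $A$ has a self-centralizing subalgebra $S$ of symmetric square-central elements such that $\dim S=2^r$, where $r$ is the least number of generators of $S$. For anisotropic orthogonal involutions, a variant was given in \cite[(4.2)]{nsep}.

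The conjugacy problem has a similar history. In characteristic $2$, Dolphin \cite{dolphin3} attached a bilinear Pfister form $\mathfrak{Pf}(A,\sigma)$ to each totally decomposable orthogonal involution, and it was proved in \cite[(6.5)]{mn} that $A$ and $\mathfrak{Pf}(A,\sigma)$ determine $\sigma$. Another classification of the same involutions appears in \cite{ntot}. For general orthogonal involutions, a decomposition into direct, symplectic and metabolic parts was obtained in \cite{dolphin2}. Nokhodkar \cite{npf}, \cite[(4.6)]{nsep} proved that an {\it anisotropic} orthogonal involution is totally decomposable if it is adjoint to a Pfister form over a separable splitting field. This is the characteristic $2$ analogue of a conjecture from \cite{bpq}, and it fails for isotropic involutions by \cite[(9.4)]{dolphin3}. In characteristic different from $2$, generic splitting detects neither conjugacy nor total decomposability \cite{qt18}.

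In this work both main theorems of \cite{mn} are strengthened. In (\ref{main}) we remove the condition on the number of generators of $S$ and, for Frobenius subalgebras, include unitary involutions. We also show that a symplectic involution requires only {\it half} the dimension. For instance, it is totally decomposable as soon as its alternating elements contain a field $F(\sqrt{a_1},\cdots,\sqrt{a_{n-1}})$ of degree $2^{n-1}$ over the center $F$. The resulting bound is optimal for each of the three types (see (\ref{sharp})).

In (\ref{class}) we drop the hypothesis of total decomposability from the classification. Every orthogonal involution is determined by a module, a tensor and an alternating hermitian form, taken up to a common scalar. The first two invariants carry exactly the information which survives over a separable splitting field. It follows that two direct, or two metabolic, orthogonal involutions are conjugate if they become so over a separable extension (see (\ref{descent})). This covers all orthogonal involutions on division algebras, and it contains \cite[(6.5)]{mn}. Finally, in (\ref{pfister}) we extend Nokhodkar's theorem to metabolic involutions and determine exactly when it fails. We do not classify alternating hermitian forms, i.e., symplectic involutions. By (\ref{class} $(iii)$), they are an unavoidable part of any classification of the orthogonal ones.

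Several ingredients come from earlier work. The proof of (\ref{field}) is the argument of \cite[(4.2)]{mn}, which its authors trace to Knus, Parimala and Sridharan. The descent lemma (\ref{quat}) is due to Qu\'eguiner-Mathieu and Tignol \cite[(2.2) and Appendix]{qt26} for quadratic and biquadratic extensions, and the same computation works in any degree. The value module of a hermitian form is classical \cite{gross}. Our tensor extends the invariant $\sum a_i\otimes a_i^{-1}$ of bilinear forms, which goes back to Milnor \cite{milnor} and Kato \cite{kato}. The base change formula (\ref{lambda} $(iii)$) is a counterpart, for pairs of forms, of \cite[(3.5)]{nsep}.

\section{Preliminaries}

Throughout, $F$ is a field of characteristic $2$ and $F_s$ is a separable closure of $F$. An extension $L/F$, not necessarily algebraic, is {\it separable} if the squares of $F$-linearly independent elements of $L$ are $F$-linearly independent. Examples are $F_s$ and the function field of a Severi--Brauer variety.

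An {\it algebra with involution over $F$} is a pair $(A,\sigma)$, where $A$ is central simple over a field $Z$ and $F$ is the subfield of $Z$ fixed by $\sigma$. Either $Z=F$ and $\sigma$ is of the first kind, or $[Z:F]=2$ and $\sigma$ is unitary. Total decomposability refers to tensor products over $Z$. We write
\[\sym(A,\sigma)=\{x\in A:\sigma(x)=x\},\qquad \alt(A,\sigma)=\{x+\sigma(x):x\in A\}.\]
An involution of the first kind is symplectic if $1\in\alt(A,\sigma)$ and orthogonal otherwise. Following \cite{bgt1}, we define $\sym^*(A,\sigma)$ and the {\it capacity} $\capa(A,\sigma)$ to be $\alt(A,\sigma)$ and $\frac12\deg A$ if $\sigma$ is symplectic, and $\sym(A,\sigma)$ and $\deg A$ in the other two cases.

The quaternion algebra $[\beta,\alpha)_F$ has generators $u,v$ with $u^2+u=\beta$, $v^2=\alpha\in F^\times$ and $uv+vu=v$. Its canonical involution is denoted by $\gamma$. It splits if and only if $\alpha$ is a value of the norm form $x^2+xy+\beta y^2$. It is unchanged if $\beta$ is replaced by $\beta^2$, or if $\alpha$ is multiplied by a nonzero value of this form.

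Bilinear forms are symmetric and nondegenerate. A non-alternating one is diagonalizable, and an isotropic Pfister form is metabolic (see \cite[\S1, \S6]{elman}). We write $\Ad(\fb)$ for the algebra with involution adjoint to a form $\fb$ on $V$. Since the adjoint involution corresponds to transposition of the forms $\fb(\cdot,x\,\cdot)$, we have
\begin{align}\label{altsplit}
x\in\alt(\Ad(\fb))\iff \fb(v,xv)=0\ \text{ for all } v\in V.
\end{align}

Let $(E,\theta)$ be an algebra with involution over $F$. A {\it hermitian module} $(V,h)$ is a finitely generated right $E$-module with a nonsingular hermitian form, linear in the second variable. Dimensions of modules are taken over $F$ unless otherwise indicated. Every involution on $\End_E(V)$ which agrees with $\theta$ on the center is adjoint to such a form. Two forms $h,h'$ give conjugate involutions if and only if $h'\simeq\lambda h$ for some $\lambda\in F^\times$ (see \cite[(4.2), (12.34)]{knus}). The form $h$, and its adjoint involution, are {\it metabolic} if $V$ has a submodule $P=P^\perp$. They are {\it hyperbolic} if $V$ is a direct sum of two such submodules. The zero form counts as hyperbolic.

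For the rest of this section $\theta$ is of the first kind. A hermitian form $\beta$, possibly singular, is {\it alternating} if $\beta(v,v)\in\alt(E,\theta)$ for every $v$. In that case there is a sesquilinear form $\kappa$ with
\begin{align}\label{even}
\beta(v,w)=\kappa(v,w)+\theta(\kappa(w,v)).
\end{align}
To see this, extend $\beta$ by zero to a free module and take $\kappa$ triangular. We use the following standard facts (see \cite[\S4, \S6]{knus}). The involution adjoint to $h$ is symplectic if and only if $h$ is alternating. Hyperbolic forms of equal dimension are isometric. An alternating hermitian module is hyperbolic if it is metabolic, and it is always hyperbolic if $E$ is split.

Set $W=\sym(E,\theta)/\alt(E,\theta)$, and let $[s]$ denote the class of $s$. This $F$-vector space has dimension $\deg E$ by \cite[(2.6)]{knus}. The formula
\[[s]*e=[\theta(e)se]\]
is additive in $e$, so it makes $W$ a right $E$-module. Scalar multiplications on $W$ are $E$-linear, and $w*\alpha=\alpha^2w$ for $\alpha\in F$.

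\begin{rem}\label{twist}
Let $E^{(2)}$ be obtained from $E$ by extending scalars along the map $F\to F$, $\alpha\mapsto\alpha^2$. Then $W$ is an $E^{(2)}$-module of dimension $\deg E$. Hence $E^{(2)}$ is split.
\end{rem}

\section{Centralizers of totally singular conic subalgebras}

As in \cite{mn}, an $F$-algebra is called {\it totally singular conic} if the squares of all its elements lie in $F$.

\begin{notation}\label{nota}
In this section $(A,\sigma)$ is an algebra with involution over $F$, and $S\subseteq\sym(A,\sigma)$ is a totally singular conic $F$-subalgebra. Since its elements are symmetric, $S$ is commutative. Let $K\supseteq F$ be a maximal subfield of $S$ and let $\fm=\{x\in S:x^2=0\}$, a nilpotent ideal. For $x\in S$ we have $x^2\in K^2$, as otherwise $K[x]$ would be a larger field. Hence $S=K\oplus\fm$. The local algebra $S$ is {\it Frobenius} if and only if the annihilator of $\fm$ is one-dimensional over $K$ (see \cite[(2.1.3)]{jacob}).

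Let $C=C_A(K)$ be the centralizer of $K$. It is a central simple algebra of degree $\deg A/[K:F]$ over the field $KZ$, and it is Brauer equivalent to $A\otimes_FK$. We write $C=\End_D(V)$ with $D$ a division algebra. Then $\sigma|_C$ is adjoint to a hermitian form $h$ over $(D,\theta)$ for some involution $\theta$. If $\sigma$ is of the first kind and $\deg D=2$, we choose $\theta=\gamma$.
\end{notation}

\begin{lem}\label{self}
If $\sigma$ is of the first kind and $C_A(S)=S$, then $S$ is a Frobenius algebra and $\dim_FS=\deg A$.
\end{lem}

\begin{proof}
The $D$-subspace $T=\{t\in V:\fm t=0\}$ is nonzero. Since $\fm$ consists of symmetric elements, $T=(\fm V)^\perp$. For $t,t'\in T$ and $d\in D$, define $\rho\in C$ by $\rho(v)=t\,d\,h(t',v)$. Then $\fm\rho=\rho\fm=0$, so $\rho\in C_A(S)=S$. Thus $\rho$ equals its adjoint:
\[t\,d\,h(t',v)=t'\,\theta(d)\,h(t,v)\quad\text{for all }v\in V.\]
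Taking $t=t'\neq0$ gives $\theta=\id$, hence $D=K$. Taking $d=1$ then gives $\dim_KT=1$. So $\dim_KV/\fm V=1$, and $V$ is a cyclic $S$-module by Nakayama's lemma. As it is also faithful, $V\simeq S$. Therefore $\dim_KS=\deg C$, and the annihilator of $\fm$ in $S$ is isomorphic to $T$.
\end{proof}

\begin{lem}\label{altc}
If $\sigma$ is symplectic and $S\subseteq\alt(A,\sigma)$, then $S\subseteq\alt(C,\sigma|_C)$.
\end{lem}

\begin{proof}
Alternating elements commute with scalar extension, and $K\otimes_FF_s$ is a field. So we may assume that $(A,\sigma)=\Ad(\fb)$ for a form $\fb$ on an $F$-space $N$. Then $C=\End_K(N)$. Fix a nonzero $F$-linear map $s:K\to F$, and define $\fb'(v,w)\in K$ by
\[\fb(v,kw)=s(k\,\fb'(v,w))\quad\text{for all }k\in K.\]
Then $\fb'$ is a bilinear form over $K$ and $(C,\sigma|_C)=\Ad(\fb')$. If $x\in S$, then $Kx\subseteq\alt(A,\sigma)$. By (\ref{altsplit}) we get $s(K\fb'(v,xv))=0$, so $\fb'(v,xv)=0$ for every $v$. The result follows from (\ref{altsplit}) applied to $\fb'$.
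\end{proof}

\begin{lem}\label{quat}{\rm(Compare \cite[(2.2)]{qt26})}
If $\sigma$ is of the first kind and $\deg D=2$, then $D\simeq Q\otimes_FK$ for a quaternion $F$-algebra $Q$.
\end{lem}

\begin{proof}
Write $D=[\beta,\alpha)_K$. Replacing $\beta$ by $\beta^2$, we may assume that $\beta\in F$. Extend scalars along the squaring map $K\to F$. The class of $D$, which is that of $A_K$, is sent to the class of $A^{(2)}$. By (\ref{twist}), the algebra $[\beta^2,\alpha^2)_F\simeq[\beta,\alpha^2)_F$ therefore splits. So $\alpha^2=x^2+xy+\beta y^2$ for some $x,y\in F$. If $y=0$, then $\alpha=x\in F$. Otherwise
\[\alpha y=(\alpha+x)^2+(\alpha+x)y+\beta y^2,\]
so that $D\simeq[\beta,y)_K$.
\end{proof}

\begin{prop}\label{cent}
Suppose that $S$ is Frobenius and that one of the following holds:
\begin{itemize}
\item[$(a)$] $\dim_FS\geq\deg A$;
\item[$(b)$] $\sigma$ is symplectic, $S\subseteq\alt(A,\sigma)$ and $\dim_FS\geq\frac12\deg A$.
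\end{itemize}
Then $(C,\sigma|_C)\simeq(H,\iota)\otimes_F\Ad(\fb)\otimes_F(K,\id)$, where $(H,\iota)$ is either $(Z,\sigma|_Z)$ or a quaternion $F$-algebra with its canonical involution, and the form $\fb$ over $F$ is either alternating or $\langle1,\cdots,1\rangle$.
\end{prop}

\begin{proof}
Let $Kz$ be the annihilator of $\fm$ in $S$, and choose $v\in V$ with $zv\neq0$. We claim that the map
\[j:S\otimes_KD\to V,\qquad x\otimes d\mapsto xvd,\]
is injective. Its kernel is an $S$-submodule. If it were nonzero, it would contain a nonzero element killed by $\fm$. Such an element has the form $z\otimes d$, which contradicts $zv\neq0$. The claim gives
\begin{align}\label{ineq}
\deg C=\deg D\cdot\dim_DV\geq\deg D\cdot\dim_KS.
\end{align}
Set $\ell(x)=h(v,xv)$ for $x\in S$.

In case $(a)$, (\ref{ineq}) shows that $D=KZ$ and that $j$ is bijective. The values of $\ell$ are fixed by $\theta$, so they lie in $K$.

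In case $(b)$, (\ref{ineq}) shows that $\deg D\leq2$, and $\sigma|_C$ is symplectic by (\ref{altc}). If $D=K$, then $h$ is an alternating bilinear form and we are done. If $\deg D=2$, then $j$ is bijective. By (\ref{altc}), each $x\in S$ is of the form $y+\sigma(y)$ with $y\in C$. Hence $\ell(x)=h(v,yv)+\gamma(h(v,yv))\in K$. Also $(D,\gamma)\simeq(Q,\gamma)\otimes_F(K,\id)$ by (\ref{quat}).

In all the remaining cases, therefore, $(D,\theta)\simeq(H,\iota)\otimes_F(K,\id)$, the map $j$ is bijective and $\ell(S)\subseteq K$. For $x,y\in S$ we have $h(xv,yv)=\ell(xy)$. Thus
\[(C,\sigma|_C)\simeq(D,\theta)\otimes_K\Ad(\fb_\ell),\]
where $\fb_\ell(x,y)=\ell(xy)$ is a bilinear form on the $K$-space $S$. Now $\fb_\ell(x,x)=x^2\ell(1)\in K^2\ell(1)$. If $\ell(1)=0$, then $\fb_\ell$ is alternating and hence defined over $F$. Otherwise $\fb_\ell$ is diagonalizable, and $\fb_\ell\simeq\ell(1)\langle1,\cdots,1\rangle$.
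\end{proof}

\section{An optimal criterion for decomposability}

For involutions of the first kind, the next lemma is a special case of \cite[(4.5)]{mn}. We include the argument in order to cover unitary involutions.

\begin{lem}\label{field}
Let $(A,\sigma)$ be an algebra with involution over $F$. If $\sym(A,\sigma)$ contains a field $K\supseteq F$ with $K^2\subseteq F$ and $[K:F]=\deg A$, then $(A,\sigma)$ is totally decomposable.
\end{lem}

\begin{proof}
We use induction on $[K:F]$, the case $K=F$ being trivial. Write $K=K_1(u)$ with $F\subseteq K_1$ and $[K:K_1]=2$. Note that $C_A(K)=KZ$. On the quaternion $K_1Z$-algebra $C_A(K_1)$, the map $x\mapsto xu+ux$ has square zero and kernel $KZ$. So its image is $KZ$, and there exists $\xi\in C_A(K_1)$ with $\xi u+u\xi=u$. The derivation $\delta(x)=\xi x+x\xi$ of $K$ satisfies $\delta^2=\delta$. It is also induced by $\xi^2$ and by $\sigma(\xi)$. Hence $\xi^2+\xi$ and $s:=\xi+\sigma(\xi)$ lie in $KZ$.

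If $\sigma$ is unitary, choose $\zeta\in Z$ with $\zeta+\sigma(\zeta)=1$. Replacing $\xi$ by $\xi+\zeta s$ makes $\xi$ symmetric. So in every case we may assume that $s$ and $\xi^2+\xi$ lie in $K$. The element $\eta=\xi^2$ then satisfies
\[\eta^2+\eta=(\xi^2+\xi)^2\in F,\qquad\sigma(\eta)=\eta+\delta(s)+s^2.\]
Set $v=\delta(s)$ if $\delta(s)\neq0$, and $v=u$ otherwise. Then $v\in K^\times$, $v^2\in F^\times$ and $\eta v+v\eta=v$. So $\eta$ and $v$ generate a $\sigma$-invariant quaternion $Z$-algebra $Q$ which commutes with $K_1$. The induction hypothesis applies to $K_1\subseteq C_A(Q)$.
\end{proof}

\begin{thm}\label{main}
Let $(A,\sigma)$ be an algebra with involution of degree $2^n$ over $F$, $n\geq1$, of any type. The following statements are equivalent:
\begin{itemize}
\item[$(i)$] $(A,\sigma)$ is totally decomposable.
\item[$(ii)$] $\sym^*(A,\sigma)$ contains a totally singular conic Frobenius $F$-subalgebra of dimension at least $\capa(A,\sigma)$.
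\end{itemize}
If $\sigma$ is of the first kind, they are also equivalent to:
\begin{itemize}
\item[$(iii)$] $\sym(A,\sigma)$ contains a totally singular conic $F$-subalgebra $S$ with $C_A(S)=S$.
\end{itemize}
\end{thm}

\begin{proof}
Suppose that $(A,\sigma)=\bigotimes_{i=1}^n(Q_i,\sigma_i)$. On $\sym(Q_i,\sigma_i)$, which has dimension at least $3$, the reduced trace is an $F$-linear form. Choose $u_i\notin F$ in its kernel, so that $u_i^2\in F$. The algebra $S=F[u_1,\cdots,u_n]\simeq\bigotimes_iF[u_i]$ is totally singular conic of dimension $2^n$, and $C_A(S)=SZ$. It is Frobenius by \cite[(2.1.2), (2.1.4)]{jacob}. This gives $(iii)$ for involutions of the first kind, and $(ii)$ if $\sigma$ is not symplectic. If $\sigma$ is symplectic, then so is one of the factors, say $\sigma_1$. Choose $w\in Q_1$ with $w+\sigma(w)=1$. Every $x\in F[u_2,\cdots,u_n]$ equals $wx+\sigma(wx)$, so this subalgebra satisfies $(ii)$.

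Conversely, let $S$ be as in $(ii)$ or $(iii)$, and use the notation (\ref{nota}). In view of (\ref{self}), the hypotheses of (\ref{cent}) hold. Hence $C=C_0\otimes_FK$ for a $\sigma$-invariant central simple $Z$-subalgebra $C_0$ with $(C_0,\sigma|_{C_0})\simeq(H,\iota)\otimes_F\Ad(\fb)$. As $\dim\fb$ is a power of $2$, the form $\fb$ is a tensor product of copies of $\langle1,1\rangle$ and at most one alternating plane. So $(C_0,\sigma|_{C_0})$ is totally decomposable. The algebra $B=C_A(C_0)$ is $\sigma$-invariant, contains $K$ and has degree $\deg A/\deg C=[K:F]$. By (\ref{field}), $(B,\sigma|_B)$ is totally decomposable. Since $A=C_0\otimes_ZB$, the proof is complete.
\end{proof}

\begin{rems}\label{ex}
$(i)$ Let $\sigma$ be symplectic of degree $4$. Any $x\in\alt(A,\sigma)\setminus F$ with zero Pfaffian trace satisfies $x^2\in F$, and $F[x]$ is then as in (\ref{main} $(ii)$). So the theorem recovers the decomposability of these involutions.

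\noindent$(ii)$ For even $d\geq2$, let $\omega$ be a nondegenerate alternating form on a space $N$ of dimension $d-2$. Make $R_d=F\oplus N\oplus Fz$ into an algebra by the rules $xy=\omega(x,y)z$ for $x,y\in N$ and $zN=Nz=0$, $z^2=0$ (compare \cite[(3.5)]{mn}). It is a totally singular conic Frobenius algebra. If $\ell$ is a linear form with $\ell(1)=\ell(z)=1$, then the form $\ell(xy)$ is isometric to $\langle1,\cdots,1\rangle$. So $R_d$ is a self-centralizing algebra of symmetric matrices in $M_d(F)$. For $d=2^n\geq8$ it needs $d-2>n$ generators. Thus the condition on generators in \cite[(4.5)]{mn} is not a consequence of (\ref{main} $(iii)$).
\end{rems}

\begin{rems}\label{sharp}
$(i)$ The bound in (\ref{main} $(ii)$) cannot be lowered, for any type and any capacity $c=2^m\geq4$. First, a totally singular conic Frobenius algebra $S\neq F$ has even dimension. Indeed, it has a linear form $\ell$ with $\ell(1)=0$ which is nonzero on the minimal ideal, and then $\ell(xy)$ is nondegenerate and alternating. So it suffices to show that dimension $c-2$ is not enough.

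Let $F=k(a)$ be a rational function field. Let $(H,\iota)$ be extended from $k$ and be one of the following: $(F,\id)$, a separable quadratic field extension with its conjugation, or a quaternion division algebra with its canonical involution. Set
\[(A,\sigma)=(H,\iota)\otimes\Ad\bigl((c-2)\times\langle1\rangle\perp\langle1,a\rangle\bigr),\]
which has capacity $c$. Let $R_{c-2}$ act on the first summand as in (\ref{ex} $(ii)$), and on the second through its residue field. This embeds $R_{c-2}$ in $\sym^*(A,\sigma)$. If $H=F$, then $\sigma$ has nontrivial discriminant, so it is not totally decomposable by \cite[(7.3)]{knus}. In the other cases $a$ is not a norm from $H$, since norms have even degree in $a$. So $\sigma$ is isotropic but not hyperbolic. By \cite{dolphin4}, this is impossible for a totally decomposable involution which is split unitary or symplectic of index $2$.

\noindent$(ii)$ The Frobenius condition cannot be omitted from (\ref{main} $(ii)$), and (\ref{main} $(iii)$) has no unitary analogue. Let $D$ be a division algebra of degree and exponent $4$ with a unitary involution $\theta$; such algebras exist over global fields. Consider $A=M_2(D)$ with
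\[\sigma\begin{pmatrix}a&b\\c&d\end{pmatrix}=\begin{pmatrix}\theta(d)&\theta(b)\\\theta(c)&\theta(a)\end{pmatrix},\qquad
S=\left\{\begin{pmatrix}\alpha&s\\0&\alpha\end{pmatrix}:\alpha\in F,\ s\in\sym(D,\theta)\right\}.\]
Then $S\subseteq\sym(A,\sigma)$ is totally singular conic, $\dim_FS=17>\deg A$ and $C_A(S)=SZ$. But $A$ has exponent $4$, so it is not a product of quaternion algebras.
\end{rems}

\section{Complete invariants of hermitian forms}

In this section $(E,\theta)$ is an algebra with involution of the first kind over $F$, and $W$ is the module introduced before (\ref{twist}). We often use that every $E$-module is semisimple and projective. A bar turns a right module into a left module by means of $\theta$.

\begin{defi}\label{inv}
Let $(V,h)$ be a hermitian module over $(E,\theta)$. The map
\[q:V\to W,\qquad q(v)=[h(v,v)],\]
is $E$-linear. Set $V_0=\ker q$ and $X=V_0^\perp$. We define three invariants.
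\begin{itemize}
\item[$(i)$] The {\it value module} is $U(h)=q(V)\subseteq W$.
\item[$(ii)$] The {\it alternating part} $\ha$ is the nonsingular form induced by $h$ on $V_0/(V_0\cap X)$.
\item[$(iii)$] Choose $v_i,w_i\in V$ such that $v=\sum_iv_ih(w_i,v)$ for all $v\in V$, and set
\[\textstyle\mu(h)=\sum_iq(v_i)\otimes q(w_i)\in W\otimes_E\overline W.\]
\end{itemize}
The tensor $\mu(h)$ does not depend on the choices. It is the image of $\id_V$ under the isomorphism $\End_E(V)\simeq V\otimes_E\overline V$ given by $h$, followed by $q\otimes q$.
\end{defi}

The invariant $\mu$ is additive on orthogonal sums. For a diagonal form $h=\langle u_1,\cdots,u_m\rangle$ we get
\[\textstyle U(h)=\sum_i[u_i]*E,\qquad\mu(h)=\sum_i[u_i]\otimes[u_i^{-1}].\]
If $\lambda\in F^\times$, then
\begin{align}\label{scale}
U(\lambda h)=\lambda U(h),\quad\mu(\lambda h)=(\lambda\otimes\lambda^{-1})\mu(h),\quad(\lambda h)_{\mathrm{alt}}=\lambda\ha.
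\end{align}

For $f\in\Hom_E(W,E)$, let $x_f\in V$ be the vector with $h(x_f,v)=f(q(v))$ for all $v\in V$. Every linear form on $U(h)$ extends to $W$, so the vectors $x_f$ are exactly the elements of $X$. Given $f,k\in\Hom_E(W,E)$, the map $w\otimes w'\mapsto f(w)\theta(k(w'))$ sends $\mu(h)$ to
\begin{align}\label{pair}
\textstyle\sum_ih(x_f,v_i)h(w_i,x_k)=h(x_f,x_k).
\end{align}
As $W$ is projective, these maps separate the elements of $W\otimes_E\overline W$. Hence $\mu(h)$ and the family of all $h(x_f,x_k)$ determine each other.

\begin{rem}\label{red}
Call $h$ {\it reduced} if $\ha=0$, i.e., if $V_0\subseteq X$. In general, a complement of $V_0\cap X$ in $V_0$ is nonsingular and isometric to $\ha$. The kernel of $q$ on its orthogonal is $V_0\cap X$, which is totally isotropic. Thus $h\simeq\hr\perp\ha$ with $\hr$ reduced, $U(\hr)=U(h)$ and $\mu(\hr)=\mu(h)$.
\end{rem}

Objects attached to a second hermitian module $(V',h')$ are marked with a prime.

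\begin{thm}\label{herm}
Two hermitian modules $(V,h)$ and $(V',h')$ over $(E,\theta)$ are isometric if and only if $U(h)=U(h')$, $\mu(h)=\mu(h')$ and $\ha\simeq\ha'$. In particular $\hr$ is unique up to isometry.
\end{thm}

\begin{proof}
The conditions are clearly necessary. By (\ref{red}), it is enough to prove sufficiency when $h$ and $h'$ are reduced. Set $U=U(h)=U(h')$. Each of the equalities $x_f=0$ and $x'_f=0$ means that $f(U)=0$. So $x_f\mapsto x'_f$ is a well-defined $E$-linear bijection $\phi:X\to X'$. By (\ref{pair}) it preserves the forms, hence $q'\phi=q$ on $X$.

Write $V=X\oplus Y$. Since $Y$ is projective and $q'(V')=U$, we may extend $\phi$ to $V$ so that $q'\phi=q$. Then
\begin{align}\label{onx}
h'(\phi x_f,\phi v)=f(q'(\phi v))=h(x_f,v)\quad\text{for all }v\in V.
\end{align}
The kernel of $\phi$ lies in $V_0\subseteq X$, so $\phi$ is injective. By symmetry $\dim V=\dim V'$. Hence $\phi$ is bijective and $V'=X'\oplus\phi(Y)$.

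The hermitian form $\beta(y,z)=h'(\phi y,\phi z)+h(y,z)$ on $Y$ is alternating, because $q'\phi=q$. Choose $\kappa$ as in (\ref{even}). The form $h'$ pairs $\phi(Y)\simeq V'/X'$ perfectly with $X'^\perp=V'_0$. So there is an $E$-linear map $\psi:Y\to V'_0$ with $h'(\phi y,\psi z)=\kappa(y,z)$. Extend $\psi$ by zero on $X$ and set $\Phi=\phi+\psi$. As $V'_0$ is orthogonal to $X'$, the equality (\ref{onx}) also holds for $\Phi$. As $V'_0$ is totally isotropic, for $y,z\in Y$ we have
\[h'(\Phi y,\Phi z)=h'(\phi y,\phi z)+\kappa(y,z)+\theta(\kappa(z,y))=h(y,z).\]
Thus $\Phi$ is an isometry.
\end{proof}

\begin{lem}\label{met}
A hermitian module $(V,h)$ is metabolic if and only if $\mu(h)=0$ and $\ha$ is hyperbolic. If $\mu(h)=0$ and $h$ is not alternating, then $h$ is isotropic.
\end{lem}

\begin{proof}
By (\ref{pair}), $\mu(h)=0$ means that $X$ is totally isotropic, in which case $X\subseteq V_0$. If $h$ is not alternating then $X\neq0$, which proves the second statement. A submodule $P=P^\perp$ lies in $V_0$, hence contains $X$. So its existence forces $\mu(h)=0$. When $\mu(h)=0$, the map $P\mapsto P/X$ matches such submodules for $h$ with those for $\ha$. Finally, the alternating form $\ha$ is metabolic if and only if it is hyperbolic.
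\end{proof}

To study similarity, we express the first two invariants by conditions which are additive in the similarity factor.

\begin{defi}
For $g\in\Hom_E(V,V')$, let $g^*:V'\to V$ be its adjoint with respect to $h$ and $h'$. We denote by $\Lambda(h,h')$ the set of all $\lambda\in F$ for which there exists $g$ with
\begin{align}\label{lin}
q'\circ g=\lambda q\quad\text{and}\quad q\circ g^*=\lambda q'.
\end{align}
We write $\Lambda(h)=\Lambda(h,h)$.
\end{defi}

\begin{prop}\label{lambda}
Suppose that $h$ is not alternating.
\begin{itemize}
\item[$(i)$] For $\lambda\in F^\times$, the following are equivalent: $\lambda\in\Lambda(h,h')$; $U(h')=U(\lambda h)$ and $\mu(h')=\mu(\lambda h)$; $\hr'\simeq\lambda\hr$.
\item[$(ii)$] $\Lambda(h,h')$ is an $F^2$-subspace of $F$, and $\Lambda(h)$ is a subfield containing $F^2$.
\item[$(iii)$] If $L/F$ is separable, then $\ker q_L=V_0\otimes_FL$, and multiplication gives an isomorphism $\Lambda(h,h')\otimes_{F^2}L^2\simeq\Lambda(h_L,h'_L)$.
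\end{itemize}
\end{prop}

\begin{proof}
$(i)$ Replacing $h$ by $\lambda h$ changes $q$ to $\lambda q$ and $g^*$ to $\lambda^{-1}g^*$. Since $q(v\lambda^{-1})=\lambda^{-2}q(v)$, this reduces us to the case $\lambda=1$. The last two conditions are equivalent by (\ref{herm}). An isometry $\hr\to\hr'$, extended by zero on $\ha$, satisfies (\ref{lin}). Conversely, (\ref{lin}) gives $U(h)=U(h')$. It also gives $h(g^*x'_f,v)=f(q'(gv))=f(q(v))$, so $g^*x'_f=x_f$. Therefore
\[h(x_f,x_k)=f(q(g^*x'_k))=f(q'(x'_k))=h'(x'_f,x'_k),\]
and $\mu(h)=\mu(h')$.

$(ii)$ The conditions (\ref{lin}) are additive in $(g,\lambda)$ and are preserved by $(g,\lambda)\mapsto(\alpha g,\alpha^2\lambda)$ for $\alpha\in F$. By $(i)$, the nonzero elements of $\Lambda(h)$ are the similarity factors of $\hr$, which form a group.

$(iii)$ Let $(e_i)$ be an $F$-basis of $L$. The module $W$ for $E_L$ is $W\otimes_FL$, and
\[\textstyle q_L(\sum_iv_i\otimes e_i)=\sum_iq(v_i)\otimes e_i^2.\]
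The $e_i^2$ are linearly independent over $F$. This gives the first statement and the injectivity of $F\otimes_{F^2}L^2\to L$. The displayed formula also shows that (\ref{lin}) is preserved by scalar extension, so $L^2\Lambda(h,h')\subseteq\Lambda(h_L,h'_L)$.

Now let $g=\sum_ig_i\otimes e_i$ and $\lambda\in L$ satisfy (\ref{lin}) over $L$. For $v\in V$ and $v'\in V'$ we get
\[\textstyle\sum_iq'(g_iv)\otimes e_i^2=q(v)\otimes\lambda,\qquad\sum_iq(g_i^*v')\otimes e_i^2=q'(v')\otimes\lambda.\]
Choose $v$ with $q(v)\neq0$, and apply an $F$-linear form on $W$ taking $q(v)$ to $1$. This shows that $\lambda=\sum_i\lambda_ie_i^2$ with $\lambda_i\in F$. Comparing coefficients, we see that each pair $(g_i,\lambda_i)$ satisfies (\ref{lin}). Hence $\lambda\in L^2\Lambda(h,h')$.
\end{proof}

\section{Classification of orthogonal involutions}

\begin{thm}\label{class}
Let $(E,\theta)$ be an algebra with involution of the first kind over $F$. Let $\sigma$ and $\sigma'$ be orthogonal involutions on $A=\End_E(V)$, adjoint to hermitian forms $h$ and $h'$.
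\begin{itemize}
\item[$(i)$] $\sigma$ and $\sigma'$ are conjugate if and only if there exists $\lambda\in F^\times$ such that
\[U(h')=\lambda U(h),\qquad\mu(h')=(\lambda\otimes\lambda^{-1})\mu(h),\qquad\ha'\simeq\lambda\ha.\]
\item[$(ii)$] The following are equivalent: $(a)$ the first two of these conditions hold for some $\lambda\in F^\times$; $(b)$ $\sigma$ and $\sigma'$ are conjugate over every splitting field of $A$; $(c)$ they are conjugate over some separable extension of $F$.
\item[$(iii)$] For fixed $\sigma$, the conjugacy classes of the involutions $\sigma'$ as in $(ii)$ are in bijection with the isometry classes of alternating hermitian modules of the same dimension as $\ha$, taken up to multiplication by $\Lambda(h)^\times$.
\end{itemize}
\end{thm}

\begin{proof}
Part $(i)$ follows from (\ref{herm}) and (\ref{scale}).

$(ii)$ If $(a)$ holds, then $\hr'\simeq\lambda\hr$, so $\ha'$ and $\lambda\ha$ have the same dimension. Over a splitting field both are hyperbolic, hence isometric. This gives $(b)$, and $(c)$ follows on taking $F_s$. If $(c)$ holds over $L$, then $\Lambda(h_L,h'_L)\neq0$. By (\ref{lambda} $(iii)$) we get $\Lambda(h,h')\neq0$, which is $(a)$.

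$(iii)$ By $(ii)$, the involutions in question are, up to conjugacy, those adjoint to the forms $\hr\perp k$, where $k$ is alternating and $\dim k=\dim\ha$. By $(i)$ and (\ref{lambda} $(i)$), the forms $k$ and $k'$ give conjugate involutions if and only if $k'\simeq\lambda k$ for some $\lambda\in\Lambda(h)^\times$.
\end{proof}

\begin{rem}\label{intr}
One may always take $E=V=A$, with $\theta$ any involution of the first kind on $A$. Then $\sigma(x)=u^{-1}\theta(x)u$ for some $\theta$-symmetric unit $u$, and $h=\langle u\rangle$. The first two invariants are simply $[u]*A$ and $[u]\otimes[u^{-1}]$. Since $h(x,y)=u\sigma(x)y$ and $\alt(A,\theta)=u\alt(A,\sigma)$, the module $V_0$ is the right ideal
\[I(\sigma)=\{x\in A:\sigma(x)x\in\alt(A,\sigma)\},\]
and orthogonality for $h$ does not depend on $\theta$. So neither does the condition that $\ha$ be hyperbolic. When it holds, we say that $\sigma$ {\it has hyperbolic alternating part}.

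This is the case if $A$ is split, if $\sigma$ is metabolic (by (\ref{met})), or if $\sigma$ is {\it direct} in the sense of \cite{dolphin2}, i.e., $I(\sigma)=0$. Every orthogonal involution on a division algebra is direct, because $1\notin I(\sigma)$.
\end{rem}

\begin{cor}\label{descent}
Let $\sigma$ and $\sigma'$ be orthogonal involutions on a central simple $F$-algebra $A$ which become conjugate over a separable extension of $F$. If both have hyperbolic alternating part, or if one of them is direct, then they are conjugate.
\end{cor}

\begin{proof}
By (\ref{class} $(ii)$) we have $\hr'\simeq\lambda\hr$ for some $\lambda\in F^\times$, so $\dim\ha'=\dim\ha$. Under either hypothesis, $\ha'$ and $\lambda\ha$ are hyperbolic, hence isometric.
\end{proof}

\begin{rem}\label{old}
A totally decomposable orthogonal involution is direct or metabolic, and over every splitting field it is adjoint to $\mathfrak{Pf}(A,\sigma)$, see \cite[(6.1), (6.2), (7.5)]{dolphin3}. So two such involutions on $A$ with isometric Pfister invariants are conjugate over $F_s$, and therefore over $F$ by (\ref{descent}). This is the classification theorem \cite[(6.5)]{mn}.
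\end{rem}

\begin{rem}
The third invariant is needed even for anisotropic involutions of degree $4$. Let $Q$ be a quaternion division algebra over $F$ and let $v\in\sym(Q,\gamma)\setminus F$. Let $c\in F^\times$ be an element which is not a reduced norm; one exists after adjoining an indeterminate. The anisotropic forms $h=\langle v,1\rangle$ and $h'=\langle v,c\rangle$ over $(Q,\gamma)$ both have reduced part $\langle v\rangle$. So their adjoint involutions are conjugate over every splitting field. If $\gamma(g)vg=\lambda v$, taking reduced norms gives $\lambda=\nrd(g)$. Thus $\Lambda(h)^\times\subseteq\nrd(Q^\times)$, and by (\ref{class} $(iii)$) the two involutions are not conjugate.
\end{rem}

We conclude by combining the two main results. We need Albert's theorem that a Brauer class split by $F(\sqrt{a_1},\cdots,\sqrt{a_r})$ is the class of $\bigotimes_{i=1}^r[b_i,a_i)_F$ for some $b_i\in F$ (see \cite[Ch. VII]{albert} or \cite[\S9.1]{gs}). For anisotropic $\sigma$, the following theorem is \cite[(4.6)]{nsep}.

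\begin{thm}\label{pfister}
Let $(A,\sigma)$ be an algebra of degree $2^n$ with orthogonal involution over $F$. Suppose that $\sigma$ becomes adjoint to a Pfister form over some separable splitting field. Then there is a totally decomposable orthogonal involution $\sigma'$ on $A$, unique up to conjugacy, which is conjugate to $\sigma$ over every splitting field. Moreover, the following statements are equivalent:
\begin{itemize}
\item[$(i)$] $(A,\sigma)$ is totally decomposable.
\item[$(ii)$] $\sigma$ has hyperbolic alternating part.
\item[$(iii)$] $\sigma$ is anisotropic or metabolic.
\end{itemize}
\end{thm}

\begin{proof}
The uniqueness of $\sigma'$ and the implication $(i)\Rightarrow(iii)$ follow from (\ref{descent}) and the facts recalled in (\ref{old}). Let $L/F$ be separable with $(A,\sigma)_L\simeq\Ad(\pi)$, where $\pi=\lla c_1,\cdots,c_n\rra$. We may assume that $L$ is separably closed. Take $(E,\theta)=(A,\sigma)$ and $h=\langle1\rangle$, and write $\Lambda=\Lambda(h)$ and $U=U(h)$.

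The values of $\pi$ form the field $M=L^2(c_1,\cdots,c_n)$. Let $[M:L^2]=2^r$. As $A_L$ is split, the alternating part of $h_L$ is hyperbolic. So $\Lambda(h_L)^\times$ is the group of similarity factors of $h_L$, which is also that of $\pi$. This group contains every $c_i$, and it lies in $M$ because $\pi$ represents $1$. Since $\Lambda(h_L)$ is a field containing $L^2$, it equals $M$. By (\ref{lambda} $(iii)$) we obtain
\[L^2\Lambda=M,\qquad[\Lambda:F^2]=2^r.\]
The isotropic vectors of $\pi$ form a subspace of codimension $2^r$. By (\ref{altsplit}), $I(\sigma_L)$ consists of the endomorphisms with image in this subspace. Since $I(\sigma_L)=I(\sigma)\otimes L$, the $A$-module $U\simeq A/I(\sigma)$ has dimension $2^{n+r}$. Now consider two cases.

Case $1$: $r=n$. Then $I(\sigma)=0$, so $\sigma$ is direct and $q$ is injective. For $\lambda\in\Lambda$ there is a unique $g_\lambda\in A$ such that $q(g_\lambda x)=\lambda q(x)$ for all $x\in A$. By (\ref{lin}), $\sigma(g_\lambda)$ has the same property, so $g_\lambda$ is symmetric. The map $\lambda\mapsto g_\lambda$ is a ring homomorphism with $g_{\alpha^2}=\alpha$ for $\alpha\in F$. Its image is therefore a subfield of $\sym(A,\sigma)$ of degree $2^n$ over $F$, with squares in $F$. By (\ref{main}), $(A,\sigma)$ is totally decomposable. So we can take $\sigma'=\sigma$, and $(i)$, $(ii)$ and $(iii)$ all hold.

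Case $2$: $r<n$. Write $\Lambda=F^2(a_1,\cdots,a_r)$ and let $K=F(\sqrt{a_1},\cdots,\sqrt{a_r})$. By (\ref{lambda} $(i)$), $U$ is stable under scalar multiplication by $\Lambda$. For $\alpha\in F$, the scalar $\alpha^2$ acts as the central element $\alpha$ of $A$. So letting $k\in K$ act as the scalar $k^2$ gives an $F$-algebra embedding $K\to\End_A(U)$. The latter algebra is Brauer equivalent to $A$ and has degree $2^r=[K:F]$. Hence $K$ splits $A$, and Albert's theorem gives
\[\textstyle A\simeq\bigotimes_{i=1}^r[b_i,a_i)_F\otimes M_{2^{n-r}}(F).\]
The involution $\tau_i$ of $[b_i,a_i)_F$ which fixes both standard generators is orthogonal with discriminant $a_i$. Let $\sigma'$ be the tensor product of the $\tau_i$ and the transpose involution. It is totally decomposable and orthogonal, and it is metabolic because $n>r$.

By \cite[(7.4)]{knus}, $\sigma'_L$ is adjoint to the $n$-fold Pfister form $\pi'=\lla a_1,\cdots,a_r,1,\cdots,1\rra$. The forms $\pi$ and $\pi'$ are isotropic, hence metabolic. They have the same dimension and the same set of values $M$. By (\ref{met}) and (\ref{herm}), applied over $(L,\id)$, they are isometric. Thus $\sigma$ and $\sigma'$ are conjugate over $L$. By (\ref{class} $(ii)$), they are conjugate over every splitting field.

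If $(ii)$ holds, then $\sigma$ and $\sigma'$ are conjugate by (\ref{descent}), which gives $(i)$. Finally, since $\sigma'$ is metabolic, (\ref{met}) and (\ref{class} $(ii)$) show that $\mu(h)=0$ and that $\sigma$ is isotropic. So $(iii)$ means that $\sigma$ is metabolic, and this implies $(ii)$ by (\ref{met}).
\end{proof}

Together with the facts recalled in (\ref{old}), this gives a characterization with no anisotropy hypothesis.

\begin{cor}
An orthogonal involution on a central simple $F$-algebra $A$ of degree $2^n$ is totally decomposable if and only if it is anisotropic or metabolic, and becomes adjoint to a Pfister form over the function field of the Severi--Brauer variety of $A$.
\end{cor}

\end{document}
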